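\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{bm}
\newcommand{\ee}{\mathbf e}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Exact stability region and many-body fidelity of adiabatic passage in a three-well Bose-Hubbard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coherent tunneling via adiabatic passage (CTAP) of $N$ interacting bosons across three wells, for pulses whose sum $K$ is constant. We find in closed form the exact set of interactions $g=NU$ and middle-well detunings $\Delta$ for which a stable mean-field dark state joins the outer wells. This set extends to $|g|\approx0.876K$, where the detuning and the interaction have opposite signs. Throughout the set we prove that the probability of transferring all $N$ particles tends to one, over a range of pulsing times polynomial in $N$. The detuning therefore need not grow with $N$. For squared-sinusoidal pulses we obtain the asymptotic fidelity explicitly, and the threshold time scales as $N^{1/4}$. A small correction to one pulse makes the time independent of $N$. Finally, we show that the large-detuning boundary $g(2\Delta-g)=K^2$ is sharp in the quantum problem: the limiting fidelity drops from one to zero across it.
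\end{abstract}
\maketitle

\section{INTRODUCTION}

A particle can be moved between the ends of a three-well chain by pulsing the two tunneling rates in counter-intuitive order, so that it follows a dark state with no weight in the middle well \cite{Eckert,Greentree,Review}. This process, coherent tunneling via adiabatic passage (CTAP), is the spatial form of stimulated Raman adiabatic passage. For interacting bosons the dark state is a saddle point of the energy and lies in the interior of the many-body spectrum. There is then no gap to which the usual adiabatic theorem can be applied uniformly in the particle number.

Bradly, Rab, Greentree and Martin \cite{Bradly} treated this problem in the Bose-Hubbard model, with $N$ particles, on-site interaction $U$ and maximum tunneling rate $K$. They found that a detuning $\Delta$ of the middle well restores the transport, and proposed the conditions
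\begin{equation}\label{eq:old}
\Delta>NU\left(\frac N4+\frac12-\frac{3}{4N}\right),\qquad
\tau\gg\frac{2\pi\sqrt N\,\Delta}{K^2}
\end{equation}
on the detuning and the pulsing time $\tau$. The first is empirical and was tested for five particles. The second is the non-interacting adiabaticity criterion at large detuning.

Mean-field studies, mostly with Gaussian pulses, have suggested conditions that depend only on $g=NU$. Graefe, Korsch and Witthaut \cite{Graefe} identified a ``horn'' crossing and arrived at $g\Delta\ge0$, $|g|<|\Delta|$. Rubio \emph{et al.} \cite{Rubio} extended this to biased wells by requiring the unperturbed dark level to stay between the dressed levels. Dey, Cohen and Vardi \cite{Dey18} found, from numerics and a resonance argument, that a dynamical instability sets in already at $g=\Delta/2$. Many-body simulations have since shown that the efficiency is not monotonic in $\tau$ and can differ substantially from its mean-field value \cite{Dey19,Varma}. The stability of the dark state is known exactly at the instant when the two tunneling rates are equal \cite{Buonsante,Johansson}. To our knowledge it has not been determined exactly along the whole protocol, and no bound on the $N$-particle fidelity has been proved at fixed $g$ and $\Delta$.

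General adiabatic theorems exist for nonlinear Schr\"odinger equations \cite{Liu,FKJ,Bachmann}, but they concern the mean-field equation alone. Norm approximations to the $N$-body dynamics \cite{LNS,BPPS} generally have errors that grow exponentially in time. Linear growth has recently been obtained for a static Hamiltonian near its condensed ground state \cite{Benedikter}.

Here we address both questions for the pulses of Ref.~\cite{Bradly}. A stable dark state joins the outer wells if and only if $(g,\Delta)$ lies in one of the two explicit regions of Eq.~\eqref{eq:regions}. In these regions we prove a bound on the full quantum evolution, Eq.~\eqref{eq:main}, which shows that neither condition in Eq.~\eqref{eq:old} is necessary. The lower limit on a positive detuning falls from about $Ng/4$ to $2g$, and the time falls from $N^{1/2}$ to $N^{1/4}$, or to a constant with a corrected pulse.

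Section II defines the model and the notion of stability. Section III derives the allowed parameter space. Section IV bounds the departure from adiabatic following, first for the condensate and then for its quantum fluctuations. Section V obtains the fidelity, proves the failure of CTAP at large detuning, and compares with the earlier criteria. Section VI concludes.

\section{THREE-WELL BOSE-HUBBARD SYSTEM}

With $\hbar=1$ the Hamiltonian is
\begin{equation}\label{eq:H}
\hat H=\sum_{i,j=1}^3T_{ij}\hat a_i^\dagger\hat a_j+\frac U2\sum_{i=1}^3\hat n_i(\hat n_i-1),\qquad
T=\begin{pmatrix}0&-K_{12}&0\\-K_{12}&\Delta&-K_{23}\\0&-K_{23}&0\end{pmatrix},
\end{equation}
and the pulses are
\begin{equation}\label{eq:pulses}
K_{12}=Kp(s),\qquad K_{23}=K[1-p(s)],\qquad s=t/\tau\in[0,1].
\end{equation}
The ramp $p$ is smooth and increasing, with $p(1-s)=1-p(s)$ and $p(s)=O(s^k)$ as $s\to0$ for an integer $k\ge2$. The squared-sinusoidal pulsing of Ref.~\cite{Bradly} is $p=\sin^2(\pi s/2)$, for which $k=2$. The system starts in $\Psi(0)=|N,0,0\rangle$, and the fidelity
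\begin{equation}
F=|\langle0,0,N|\Psi(\tau)\rangle|^2
\end{equation}
is the probability that every particle arrives in well 3.

We hold $g=NU$, $\Delta$, $K$ and the ramp fixed. Constants denoted by $C$ or implied by $O(\cdot)$ may depend on these, but never on $N$, $\tau$ or $t$. Complex conjugation combined with $\hat a_2\to-\hat a_2$ leaves all populations unchanged and sends $(g,\Delta)$ to $(-g,-\Delta)$, so it is enough to consider $g\ge0$.

\subsection{Non-interacting case}

For $U=0$ the state is a product $\psi(t)^{\otimes N}$ with $i\dot\psi=T\psi$. Hence $F=f^N$, where $f=|\psi_3(\tau)|^2$. The single-particle error is set by the behavior of the pulses at their ends \cite{Garrido}, and is $1-f=O(\tau^{-2k})$. A time $K\tau\gg N^{1/2k}$ therefore suffices. We shall show that this description survives finite interactions, although the state is then entangled during the transport.

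\subsection{Interacting system}

For $g>0$ let $\psi(t)$ solve the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
i\dot\psi=\left(T+g\diag|\psi_i|^2\right)\psi,\qquad\psi(0)=\ee_1,
\end{equation}
where $\ee_i$ is the orbital of well $i$, and again put $f=|\psi_3(\tau)|^2$. A stationary state is a unit vector $\phi$ with
\begin{equation}
L\phi=0,\qquad L=T+g\diag|\phi_i|^2-\mu .
\end{equation}
For $0<p<1$ the real tridiagonal matrix $L$ has simple eigenvalues, so $\phi$ may be taken real. Let $A$ and $B$ be the $2\times2$ matrices obtained by projecting $L$ and $L+2g\diag\phi_i^2$ onto the plane $\phi^\perp$. A small displacement $u+iv$ orthogonal to $\phi$ obeys $\dot u=Av$, $\dot v=-Bu$. The squared Bogoliubov frequencies are thus the eigenvalues of $AB$. The matrix $B$ is also the Jacobian of the stationary equation on the real unit sphere, so $\phi$ continues uniquely and smoothly in $p$ wherever $\det B\ne0$.

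We call $\phi$ \emph{stable} if the eigenvalues of $AB$ are positive and, unless $A$ is definite, distinct. This is Krein's strong stability, i.e., linear stability that persists under small changes of the Hamiltonian \cite{Krein}. A \emph{stable passage} is a continuous family of stable stationary states $\phi(p)$, $0\le p\le1$, with $\phi(0)=\ee_1$ and $\phi(1)=\pm\ee_3$.

If $\phi$ is stable and $A$ is indefinite, then $B$ is indefinite too. The eigenvectors of $AB$ are $B$-orthogonal because $BAB$ is symmetric. Suitably normalized, they are the columns of a real matrix $G$ with
\begin{equation}\label{eq:G}
G^TBG=G^{-1}AG^{-T}=\Omega=\diag(\omega_+,-\omega_-),\qquad\omega_\pm>0,\quad\omega_+\ne\omega_- .
\end{equation}
Along a stable family $G$ can be chosen smoothly, and $\omega_+-\omega_-$ keeps its sign.

\section{CTAP PARAMETER SPACE}

In this Section we prove that, for $g>0$, \emph{a stable passage exists if and only if $(g,\Delta)$ belongs to $\cR=\cR_+\cup\cR_-$}, where
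\begin{equation}\label{eq:regions}
\begin{aligned}
\cR_+&:\quad\Delta>2g,&&g(2\Delta-g)<K^2,\\
\cR_-&:\quad g(g-\Delta)<K^2,&&(\Delta-g/2)^3+2K^2(\Delta+g/2)<0 .
\end{aligned}
\end{equation}
We also treat the region
\begin{equation}
\cS:\quad\Delta>2g,\qquad g(2\Delta-g)>K^2 .
\end{equation}
There the state $\ee_1$ continues stably up to $p=1/2$, but arrives self-trapped \cite{Smerzi}, with $\phi_1^2>\phi_3^2$. The derivation uses units in which $g=1$.

\subsection{Necessary conditions}

Suppose that a stable passage exists. At $p=0$ we have $\mu=1$, and in the basis $\ee_2,\ee_3$
\begin{equation}\label{eq:start}
A=B=\begin{pmatrix}\Delta-1&-K\\-K&-1\end{pmatrix}.
\end{equation}
Neither $A$ nor $B$ becomes singular along the passage, so they are both negative definite throughout or both indefinite throughout. The adjugate of $L$ is $(\det A)\phi\phi^T$, and its corner entry gives
\begin{equation}\label{eq:detA}
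\phi_1\phi_3\det A=K_{12}K_{23}.
\end{equation}
In particular $\phi_1$ and $\phi_3$ do not vanish for $0<p<1$.

We first exclude the definite case. There $\phi$ is the top eigenvector of $L$, so $\phi=(x,-y,z)$ with $x,y,z>0$ for $0<p<1$. Subtracting the outer rows of $L\phi=0$ gives
\[
(x-z)(\mu-x^2-xz-z^2)=(K_{12}-K_{23})y .
\]
The equality $x=z$ must occur somewhere, and it can occur only at $p=1/2$. For $0<p<1/2$ we therefore have $x>z$ and $\mu<x^2+xz+z^2$. Hence $\mu\le3x^2$ at $p=1/2$. But there $(1,0,-1)/\sqrt2$ lies in $\phi^\perp$ and gives $B$ the expectation value $3x^2-\mu\ge0$, a contradiction.

Thus $A$ is indefinite, and Eq.~\eqref{eq:start} requires
\begin{equation}\label{eq:horn}
K^2>1-\Delta .
\end{equation}
The trace of Eq.~\eqref{eq:start} gives $\omega_+-\omega_-=\Delta-2$ at $p=0$, so $\Delta\neq2$. By Eq.~\eqref{eq:detA}, $\phi=(x,y,-z)$ with $x,z>0$ for $0<p<1$. In terms of
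\[
a=x^2-\mu,\qquad c=\mu-z^2,\qquad d=\Delta+y^2-\mu,\qquad S=K_{12}z+K_{23}x,
\]
the stationary equations are
\begin{equation}\label{eq:stat}
ax=K_{12}y,\qquad cz=K_{23}y,\qquad dy=K_{12}x-K_{23}z,
\end{equation}
and the first two imply
\begin{equation}\label{eq:Sy}
Sy=(x^2-z^2)xz .
\end{equation}
Again $x=z$ must occur, which forces $y=0$ and $p=1/2$. The passage therefore contains the antisymmetric state $\phi_*=(1,0,-1)/\sqrt2$. With $\delta=\Delta-1/2$, in the basis $(\ee_1+\ee_3)/\sqrt2$, $\ee_2$, this state has
\begin{equation}\label{eq:mid}
A=\begin{pmatrix}0&-K/\sqrt2\\-K/\sqrt2&\delta\end{pmatrix},\qquad
B=\begin{pmatrix}1&-K/\sqrt2\\-K/\sqrt2&\delta\end{pmatrix}.
\end{equation}
Since $\operatorname{tr}AB=K^2+\delta^2>0$, it is stable exactly when (cf.\ Ref.~\cite{Buonsante})
\begin{equation}\label{eq:midstable}
\det B=\delta-K^2/2<0,\qquad\disc(AB)=\delta\left[\delta^3+2K^2(1+\delta)\right]>0,
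\end{equation}
where $\disc=\operatorname{tr}^2-4\det$.

It remains to match the ordering of the frequencies. The first basis vector $v$ in Eq.~\eqref{eq:mid} has $v^TAv=0$. Writing $G^Tv=(v_+,v_-)$, this means $\omega_+v_+^2=\omega_-v_-^2>0$, so that
\[
K^2\delta/2=v^TABAv=\omega_+v_+^2\,(\omega_+^2-\omega_-^2).
\]
Hence $\delta$ has the sign of $\omega_+-\omega_-$, which is the sign of $\Delta-2$. For $\Delta>2$, Eq.~\eqref{eq:midstable} places the parameters in $\cR_+$. For $\Delta<2$ we have $\delta<0$, and Eqs.~\eqref{eq:horn} and \eqref{eq:midstable} place them in $\cR_-$.

\subsection{Continuation of the dark state}

The conditions just found involve only $p=0$ and $p=1/2$. To prove that they suffice we must rule out both a bifurcation and a collision of frequencies at intermediate $p$. We assume from now on that either $\Delta>2$ or the parameters lie in $\cR_-$.

With $\ell_0=1/2-\Delta$, the region $\cR_-$ is
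\begin{equation}\label{eq:Rminus}
K^2>\ell_0+\tfrac12,\qquad\ell_0^3>2K^2(1-\ell_0).
\end{equation}
The second inequality forces $\ell_0>0$. If $\ell_0<1$, the two together give $\ell_0^3+2\ell_0^2-\ell_0-1>0$. In either case $\ell_0$ exceeds the only positive root of this cubic, and so
\begin{equation}\label{eq:lstar}
\ell_0>\ell_*=2\cos(\pi/7)-1>4/5,\qquad K^2>13/10,\qquad\Delta<0\qquad\text{in }\cR_- .
\end{equation}

Call a stationary state $(x,y,-z)$ \emph{admissible} if $0<p\le1/2$ and $x>z>0$. Equations~\eqref{eq:stat} and \eqref{eq:Sy} then give $y,a,c>0$. We use the abbreviations
\begin{gather*}
Y=y^2,\qquad q=xz,\qquad m=(x-z)^2,\qquad r=1-Y=m+2q,\qquad w=cx^2-az^2=\mu r-2q^2,\\
\sigma=(x^2-z^2)^2=m(m+4q)=r^2-4q^2,\qquad P=r^2-q^2=(m+q)(m+3q).
\end{gather*}
From Eqs.~\eqref{eq:stat} and \eqref{eq:Sy},
\begin{equation}\label{eq:ident}
S^2Y=\sigma q^2,\qquad dY=ax^2-cz^2=\sigma-w,\qquad S(x+z)+dy(x-z)=Kr .
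\end{equation}
In the orthonormal basis $(z,0,x)/\sqrt r$, $(\ee_2-y\phi)/\sqrt r$ of $\phi^\perp$, the relations $L\phi=0$ and \eqref{eq:Sy} give
\begin{equation}\label{eq:AB}
rA=\begin{pmatrix}-w&-S\\-S&d\end{pmatrix},\qquad
rB=\begin{pmatrix}4q^2-w&-S(1+2Y)\\-S(1+2Y)&d+4YP\end{pmatrix}.
\end{equation}

Because $K_{12}\le K_{23}$, we have $S\ge K(x+z)/2$ and $a/c\le z/x$. Since $a+c=x^2-z^2$, the latter means $a\le z(x-z)$. Inserting these in Eq.~\eqref{eq:ident} and in $\mu=x^2-a$ yields
\begin{equation}\label{eq:bounds}
Y\le\frac{4mq^2}{K^2},\qquad dY\le mq,\qquad w\ge m(m+3q),\qquad\mu\ge m+q,
\end{equation}
with equality throughout at $p=1/2$. Also $\mu<1$ and $q\le1/2$. If $\Delta>2$ then $d>1$, and the second bound gives $Y<m$. In $\cR_-$ the first bound gives $Y<m$, and the last then gives $d<\Delta<0$. Thus $Y<m$ in both cases.

We claim that every admissible state has $\det B<0$. By Eq.~\eqref{eq:detA}, $A$ is indefinite, so $B\ge A$ has a positive eigenvalue. If $4q^2\le w$, then $B$ has a non-positive diagonal entry and a non-zero off-diagonal entry, so it also has a negative eigenvalue. Otherwise $0<4q^2-w\le(m+4q)(q-m)$, and Eqs.~\eqref{eq:ident}--\eqref{eq:bounds} give
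\begin{align}
\frac{Yr^2\det B}{m+4q}&\le(q-m)(mq+4Y^2P)-mq^2(1+4Y)\nonumber\\
&=4Y^2P(q-m)-4mq^2Y-m^2q\nonumber\\
&\le q^2(6Y^2-4mY-2m^2)=2q^2(Y-m)(3Y+m)<0 .
\end{align}
The last line uses $P(q-m)=(q^2-m^2)(m+3q)\le\frac32q^2$ and $q\ge2q^2$. This proves the claim.

Now start from $\ee_1$, where Eq.~\eqref{eq:horn} gives $\det B<0$ and
\begin{equation}\label{eq:dphi}
\partial_p\phi=KA^{-1}\ee_2=\frac{K\,(0,1,-K)}{K^2+\Delta-1}.
\end{equation}
The continuation is admissible for small $p>0$. Let $(0,p_1)$, with $p_1\le1/2$, be the largest open interval on which it exists and is admissible, and take a limit point as $p\to p_1$. This is a stationary state with $x\ge z\ge0$. It cannot have $z=0$, since Eq.~\eqref{eq:stat} would give $y=x=0$. If $x=z$, it is $\phi_*$ and $p_1=1/2$. Otherwise it is admissible, the family continues smoothly through it, and again $p_1=1/2$.

Suppose that the limit is admissible. Equality in Eq.~\eqref{eq:bounds} gives $K^2=4qd$, which is impossible in $\cR_-$ because $d<0$. For $\Delta>2$, using $d=\Delta+Y-m-q>1$ and $m+2q+Y=1$, it gives
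\[
2\Delta-1-K^2=2d(m+Y)+m-3Y>3m-Y>0,
\]
so the parameters lie in $\cS$. If instead the limit is $\phi_*$, then $\det B\le0$ there by continuity, which excludes $\cS$ by Eq.~\eqref{eq:midstable}.

In $\cS$ the family therefore reaches $p=1/2$ smoothly, with $x>z$. In $\cR$ it reaches $\phi_*$, where $\det B<0$. Let $R$ denote the exchange of wells 1 and 3. By local uniqueness the family then continues smoothly to $p=1$ as
\begin{equation}\label{eq:mirror}
\phi(1-p)=-R\phi(p).
\end{equation}

\subsection{Stability during the pulsing}

We have shown that $\det A<0$ and $\det B<0$ along the family. At $p=0$ the eigenvalues of $AB=A^2$ are positive and distinct. It is therefore enough to show that they remain real and distinct.

Let $\Delta>2$. In its eigenbasis $A=\diag(\lambda_+,-\lambda_-)$, with $\lambda_\pm>0$ and
\[
\lambda_+-\lambda_-=\operatorname{tr}L=\Delta+1-3\mu\ge\Delta-2>0 .
\]
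Writing $B=A+D$, where $D\ge0$, we find
\begin{equation}
\det(AB-\lambda_\pm^2)=-\lambda_\pm D_{\pm\pm}(\lambda_+^2-\lambda_-^2)-\lambda_+\lambda_-\det D\le0 .
\end{equation}
The characteristic polynomial thus has one root at or below $\lambda_-^2$ and one at or above $\lambda_+^2$. This proves stability in $\cR_+$, and in $\cS$ for $p\le1/2$. Moreover $L\ge T-1$ implies $\lambda_-<1+K^2/\Delta$, so that
\begin{equation}\label{eq:ratio}
\frac{\omega_+}{\omega_-}\ge\frac{\lambda_+}{\lambda_-}>1+\frac{\Delta(\Delta-2)}{K^2+\Delta}.
\end{equation}

In $\cR_-$ the state $\phi_*$ is stable by Eq.~\eqref{eq:midstable}. For an admissible state put $\ell=-d>0$. Equation~\eqref{eq:AB} gives
\begin{equation}\label{eq:disc}
r^4\disc(AB)=J_0^2+4S^2J_1J_2,
\end{equation}
where
\[
J_0=w(4q^2-w)+\ell(\ell-4YP),\qquad J_1=\ell+w(1+2Y)-4YP,\qquad J_2=w-4q^2+\ell(1+2Y).
\]
Since $4mq\le\sigma$, Eqs.~\eqref{eq:lstar} and \eqref{eq:bounds} give $Y\le\sigma/(2K^2)\le2\sigma/5$. The two expressions $w=\sigma+\ell Y=\mu r-2q^2$ give $\mu\ge(r+\sigma)/2+\ell Y$. Substituting in $\ell=\mu-Y-\Delta$,
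\[
\ell(1-Y)\ge\ell_0+\frac\sigma2-\frac{3Y}2\ge\ell_0-\frac Y4\ge\ell_0(1-Y).
\]
Hence $\ell\ge\ell_0>4/5$, and $\ell^3>2K^2(1-\ell)$ by Eq.~\eqref{eq:Rminus}. Also $J_1>0$, because $4YP\le4Y(1-Y)^2\le16/27$. The discriminant is therefore positive whenever $J_2>0$.

Suppose that $J_2\le0$. As $J_2>2\sigma+\ell-1$, we have $2\sigma<1-\ell<1/5$. It follows that $\sigma<1/10$, $Y<1/25$, $w\le7\sigma/5$, $4q^2>4/5>w$ and $m\le\sigma/(4q)<2\sigma/3$. These bounds give
\begin{equation}
J_0\ge\ell^2(1-2\sigma),\qquad J_1\le\ell(1+2\sigma),\qquad|J_2|\le(1-\ell)(1-10\sigma).
\end{equation}
Next, $\ell y(x-z)\le2mq/K\le Kmr$ and $(x+z)^2=2r-m$, so the last identity in Eq.~\eqref{eq:ident} yields
\[
2S^2\le\frac{K^2(1+m)^2}{1-m}\le\frac{K^2}{1-3m}\le\frac{K^2}{1-2\sigma}.
\]
Using $(1+2\sigma)(1-10\sigma)\le(1-2\sigma)^3$, we conclude that
\begin{equation}
4S^2J_1|J_2|\le2K^2\ell(1-\ell)(1-2\sigma)^2<\ell^4(1-2\sigma)^2\le J_0^2 .
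\end{equation}
The discriminant is again positive, and the proof of Eq.~\eqref{eq:regions} is complete.

Two consequences follow, which we state with $g$ restored. First, a detuning in $\cR_+$ exists exactly when $g<K/\sqrt3$, and one in $\cR_-$ exists exactly when
\begin{equation}\label{eq:gmax}
g<\frac{K}{\sqrt{2\cos(\pi/7)-1/2}}\approx0.876K .
\end{equation}
Necessity is Eqs.~\eqref{eq:Rminus} and \eqref{eq:lstar}. For sufficiency, take $\ell_0$ just below the upper limit in Eq.~\eqref{eq:Rminus}. Second, the interacting dark state has a small but non-zero weight in the middle well. Since $m+2q\le1$, Eq.~\eqref{eq:bounds} gives
\begin{equation}\label{eq:middle}
\phi_2^2\le\frac{4g^2}{27K^2}\quad\text{in }\cR,\qquad\phi_2^2\le\frac{g}{8(\Delta-g)}\quad\text{in }\cR_+ .
\end{equation}

\section{PERTURBATION ANALYSIS}

We now expand in $\epsilon=1/\tau$ and $\eta=N^{-1/2}$, with no assumption that $g$ is small. The parameters lie either in $\cR$, with $0\le t\le\tau$, or in $\cS$, with $0\le t\le\tau/2$. For later use we allow a real correction $h(t)$ to be added to $K_{12}$, with
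\begin{equation}\label{eq:hsize}
\sup|h|=O(\epsilon^k),\qquad\int|h|\,dt=O(\epsilon^k).
\end{equation}

\subsection{Adiabaticity of the condensate}

Near $\phi(p)$, the solution $\psi$ equals a phase times
\begin{equation}\label{eq:coords}
\varphi_0=\sqrt{1-|\xi|^2}\,\phi+\xi,\qquad\xi=G\operatorname{Re}\zeta+iG^{-T}\operatorname{Im}\zeta\perp\phi,
\end{equation}
where $\zeta=(\zeta_+,\zeta_-)\in\mathbb C^2$. In these coordinates Eq.~\eqref{eq:GP} becomes
\begin{equation}\label{eq:zeta}
\dot\zeta=\mathcal V(p,\zeta)+\dot p\,\mathcal W(p,\zeta)+h\,\mathcal Z(p,\zeta),\qquad\zeta(0)=0 .
\end{equation}
The three vector fields are smooth, $\mathcal W$ accounts for the motion of the coordinates, and $\mathcal V=-i\Omega\zeta+O(|\zeta|^2)$ by Eq.~\eqref{eq:G}.

Insert $\zeta^{\rm sl}=\sum_{j=1}^{k+1}\epsilon^j\zeta_j(s)$ into Eq.~\eqref{eq:zeta} with $h=0$. Since $\Omega$ is invertible, the smooth functions $\zeta_j$ are determined successively, and the residual is $O(\epsilon^{k+2})$. The first is
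\begin{equation}\label{eq:zeta1}
\zeta_1=-ip'\,\Omega^{-1}\mathcal W(p,0).
\end{equation}
By induction, every term of $\zeta_j$ contains a derivative of $p$ of order between $1$ and $j$. Hence $\zeta_j$ vanishes at the ends of the protocol for $j<k$.

The remainder $\rho=\zeta-\zeta^{\rm sl}$ starts at $O(\epsilon^k)$ and obeys
\begin{equation}\label{eq:rho}
\dot\rho=-i\Omega\rho+\epsilon\left[C_1(s)\rho+C_2(s)\bar\rho\right]+h\mathcal Z(p,0)
+O\!\left(\epsilon^{k+2}+\epsilon^2|\rho|+|\rho|^2+|h|(\epsilon+|\rho|)\right),
\end{equation}
with smooth matrices $C_{1,2}$. As long as $|\rho|\le\epsilon$, this gives $d|\rho|/dt\le C(\epsilon|\rho|+\epsilon^{k+2}+|h|)$, because $\Omega$ is real and diagonal. Gronwall's inequality then gives $\rho=O(\epsilon^k)$, so for small $\epsilon$ the condition $|\rho|\le\epsilon$ never fails. In particular
\begin{equation}\label{eq:follow}
\zeta(t)=\epsilon\zeta_1(s)+O(\epsilon^2).
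\end{equation}

In $\cR$ we also need the final value of $\zeta$. Put $\Theta_\pm(t)=\int_0^t\omega_\pm\,dt'$ and $\Lambda_\pm(s)=\exp\int_0^s(C_1)_{\pm\pm}\,ds'$, and write $\rho_\pm=\Lambda_\pm e^{\mp i\Theta_\pm}\tilde\rho_\pm$. By Eq.~\eqref{eq:rho}, the total variation of $\tilde\rho$ is $O(\epsilon^k)$. The remaining terms containing $C_1$ and $C_2$ oscillate at the frequencies $2\omega_+$, $2\omega_-$ and $\omega_+\pm\omega_-$, none of which vanishes. One integration by parts shows that they contribute $O(\epsilon^{k+1})$, as does the error term. Thus
\begin{equation}\label{eq:rhofinal}
\tilde\rho_\pm(\tau)=-\epsilon^k\zeta_{k\pm}(0)+\int_0^\tau\Lambda_\pm^{-1}e^{\pm i\Theta_\pm}\mathcal Z_\pm(p,0)\,h\,dt+O(\epsilon^{k+1}).
\end{equation}

Two symmetries show that $\Lambda_\pm(1)=1$. Since $T$, $\phi$ and $G$ are real, the Taylor coefficients in $(\zeta,\bar\zeta)$ of $\mathcal V$ are imaginary and those of $\mathcal W$ are real. Hence $\zeta_1$ is imaginary and $C_1$ is real. Next, $\psi(t)\to-R\bar\psi(\tau-t)$ maps solutions with $h=0$ to solutions. By Eq.~\eqref{eq:mirror}, $R$ carries the columns of $G(1-p)$ to those of $G(p)$ up to signs, and the signs are positive because $R$ is the identity on $\phi_*^\perp$. The symmetry therefore reads $\zeta(t)\to-\bar\zeta(\tau-t)$. It gives $\zeta_j(1-s)=-\bar\zeta_j(s)$ and $C_1(1-s)=-C_1(s)$, so $C_1$ integrates to zero. For $h=0$ we obtain
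\begin{equation}\label{eq:zetafinal}
\zeta_\pm(\tau)=-\epsilon^k\left[\bar\zeta_{k\pm}(0)+e^{\mp i\Theta_\pm(\tau)}\zeta_{k\pm}(0)\right]+O(\epsilon^{k+1}).
\end{equation}

At $p=0$ and $p=1$ we have $A=B$, so $G$ is orthogonal. Therefore $1-f=|\zeta(\tau)|^2=O(\tau^{-2k})$. From Eq.~\eqref{eq:start}, the initial frequencies and the components $\kappa_\pm$ of $\ee_2$ along the two modes satisfy
\begin{equation}\label{eq:kappa}
\omega_\pm(0)=\tfrac12\sqrt{\Delta^2+4K^2}\pm\left(\tfrac12\Delta-g\right),\qquad
\kappa_\pm^2=\frac12\left(1\pm\frac{\Delta}{\sqrt{\Delta^2+4K^2}}\right).
\end{equation}
Equation~\eqref{eq:GP} gives $\mathcal Z(0,0)=i\kappa$, and Eq.~\eqref{eq:dphi} gives $\mathcal W(0,0)=-K\Omega^{-1}\kappa$. For squared-sinusoidal pulses $p''(0)=\pi^2/2$, so $\zeta_2(0)=i\Omega^{-1}\zeta_1'(0)=-\frac12\pi^2K\Omega^{-3}\kappa$. Equation~\eqref{eq:zetafinal} becomes
\begin{equation}\label{eq:Gamma}
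1-f=\frac{\Gamma(\tau)}{\tau^4}+O(\tau^{-5}),\qquad
\Gamma(\tau)=\pi^4K^2\sum_\pm\frac{\kappa_\pm^2}{\omega_\pm(0)^6}\cos^2\frac{\Theta_\pm(\tau)}2 .
\end{equation}
The cosines describe interference between the two ends of the pulse, as in linear adiabatic evolution \cite{Wiebe}.

\subsection{Quantum fluctuations}

Fix an integer $M\ge2$ such that, along the stationary family,
\begin{equation}\label{eq:nonres}
j_+\omega_+\ne j_-\omega_-\quad\text{for all integers }j_\pm\ge0\text{ with }0<j_++j_-\le M .
\end{equation}
This imposes no new restriction, since $M=2$ is always allowed by stability. In $\cR_+$ and $\cS$, Eq.~\eqref{eq:ratio} allows
\begin{equation}\label{eq:M}
M=2+\left\lfloor\frac{\Delta(\Delta-2g)}{K^2+g\Delta}\right\rfloor .
\end{equation}
We show that $\Psi(t)$ is a condensate in $\psi(t)$, dressed by the instantaneous Bogoliubov vacuum, up to an error in norm of order
\begin{equation}\label{eq:E}
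\cE=\frac1{K\tau}+\frac1{\sqrt N}+\frac{K\tau}{N^{(M-1)/2}} .
\end{equation}
We may assume that $\epsilon$ and $\eta$ are small, as the statement is otherwise trivial.

We use the number-conserving representation of Refs.~\cite{Castin,LNS}. Complete $\varphi_0$ to an orthonormal basis $\varphi_0,\varphi_1,\varphi_2$ that is smooth in $(p,\zeta)$ and real at $\zeta=0$. Label $N$-particle states by their occupations of $\varphi_1$ and $\varphi_2$. This identifies the Hilbert space with the subspace $\cN\le N$ of the Fock space of two bosons $b_1,b_2$, where $\cN=b_1^\dagger b_1+b_2^\dagger b_2$. Define $\beta_i=\sum_{\alpha=1}^2\varphi_{\alpha i}b_\alpha$ and $n_0=\max(N-\cN,0)$. Since $\varphi_0$ differs from $\psi$ by a phase, $i\dot\varphi_0=(T+g\diag|\varphi_{0i}|^2-\nu)\varphi_0$ for a real $\nu$. Substituting in Eq.~\eqref{eq:H}, the generator of the evolution in the moving basis is, up to a real constant,
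\begin{align}\label{eq:gen}
\cH={}&\sum_{\alpha,\alpha'=1}^2\langle\varphi_\alpha|(T-\nu-i\partial_t)\varphi_{\alpha'}\rangle\,b_\alpha^\dagger b_{\alpha'}
+U\sum_i\left[\tfrac12|\varphi_{0i}|^4\cN(\cN+1)+2|\varphi_{0i}|^2\beta_i^\dagger\beta_i\,n_0+\tfrac12\beta_i^{\dagger2}\beta_i^2\right]\nonumber\\
&+U\sum_i\left[\tfrac12\varphi_{0i}^2\beta_i^{\dagger2}\sqrt{n_0(n_0-1)}
+\varphi_{0i}\beta_i^\dagger\left\{\beta_i^\dagger\beta_i-|\varphi_{0i}|^2(\cN+1)\right\}\sqrt{n_0}+{\rm H.c.}\right].
\end{align}
The terms of order $\sqrt N$ have canceled because $\psi$ solves Eq.~\eqref{eq:GP} exactly. The operator $\cH$ is defined on the whole Fock space and commutes with the projector $\Pi$ onto $\cN\le N$.

For an operator, $O(\theta)$ will mean that its action on any vector $\Phi$ is bounded by $C\theta\|(\cN+1)^C\Phi\|$. The coefficients in Eq.~\eqref{eq:gen} are smooth functions of $(p,\zeta,\dot p,h)$, by Eq.~\eqref{eq:zeta}. Put $U=g\eta^2$ and expand the square roots, noting that the Taylor remainder of $\sqrt{\max(1-x,0)}$ after order $n$ is at most $Cx^{n+1}$ for all $x\ge0$. Equations~\eqref{eq:hsize} and \eqref{eq:follow} then give
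\begin{equation}\label{eq:expand}
\cH=\cH^{(0)}(s)+\epsilon\,\mathcal Q(s)+O(\epsilon^2+\epsilon\eta+\eta^{M-1}),\qquad
\cH^{(0)}=\sum_{j=0}^{M-2}\eta^j\cH_j(s).
\end{equation}
Here $\mathcal Q$ and $\cH_j$ are Hermitian polynomials in $b_\alpha,b_\alpha^\dagger$ with smooth coefficients. The operator $\mathcal Q$ is quadratic, and $\cH_j$ has degree at most $j+2$. With $b=(\hat u+i\hat v)/\sqrt2$, the leading term is $\frac12(\hat u^TB\hat u+\hat v^TA\hat v)$ plus a constant. By Eq.~\eqref{eq:G},
\begin{equation}
\cH_0=E_0+\omega_+\gamma_+^\dagger\gamma_+-\omega_-\gamma_-^\dagger\gamma_-,\qquad\gamma=(G^{-1}\hat u+iG^T\hat v)/\sqrt2 .
\end{equation}
The normalized vacuum $\Phi_0(s)$ of $\gamma_\pm$ is the Gaussian proportional to $\exp(-|G^{-1}u|^2/2)$. At $p=0$ and $p=1$ it coincides with the vacuum of $b_1,b_2$.

We first improve $\Phi_0$ to an approximate eigenvector of $\cH^{(0)}$, using the exponential ansatz of coupled-cluster theory \cite{Coester} as a formal series in $\eta$. Let $\mathcal T=\sum_{j=1}^{M-2}\eta^j\mathcal T_j$, where $\mathcal T_j$ is a polynomial in $\gamma_\pm^\dagger$ of degree at most $j+2$ with no constant term. The coefficient of $\eta^j$ in $e^{-\mathcal T}\cH^{(0)}e^{\mathcal T}$ is $[\cH_0,\mathcal T_j]+\mathcal P_j$, where $\mathcal P_j$ consists of $\cH_j$ and nested commutators involving only $\mathcal T_1,\dots,\mathcal T_{j-1}$. Each commutator lowers the total degree by at least two, so $\mathcal P_j$ has degree at most $j+2\le M$. Thus $\mathcal P_j\Phi_0$ contains at most $j+2$ quasiparticles. Since
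\[
[\cH_0,\gamma_+^{\dagger j_+}\gamma_-^{\dagger j_-}]=(j_+\omega_+-j_-\omega_-)\,\gamma_+^{\dagger j_+}\gamma_-^{\dagger j_-},
\]
Eq.~\eqref{eq:nonres} lets us choose $\mathcal T_j$, smoothly in $s$, to cancel all of $\mathcal P_j\Phi_0$ except its component along $\Phi_0$. Truncating $e^{\mathcal T}\Phi_0$ after order $\eta^{M-2}$ gives a vector $\Phi=\Phi_0+O(\eta)$ and a number $E=E_0+O(\eta)$ with
\begin{equation}\label{eq:quasi}
(\cH^{(0)}-E)\Phi=O(\eta^{M-1}).
\end{equation}
Taking the inner product with $\Phi$ shows that $\operatorname{Im}E=O(\eta^{M-1})$, so we may take $E$ real.

Next we include the motion. The number $E'=\langle\Phi_0|(\mathcal Q-i\partial_s)\Phi_0\rangle$ is real, and $(\mathcal Q-i\partial_s-E')\Phi_0$ is a combination of two-quasiparticle states. On these states $\cH_0-E_0$ has the non-zero eigenvalues $2\omega_+$, $-2\omega_-$ and $\omega_+-\omega_-$. There is therefore a smooth solution $\chi(s)$ of
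\begin{equation}\label{eq:chi}
(\cH_0-E_0)\chi=-(\mathcal Q-i\partial_s-E')\Phi_0 .
\end{equation}
The vectors $\Phi$, $\chi$ and their $s$ derivatives are polynomials of fixed degree times a Gaussian, so each moment of $\cN$ in them is bounded uniformly. By Eqs.~\eqref{eq:expand}, \eqref{eq:quasi} and \eqref{eq:chi}, the trial state
\[
\Xi(t)=\exp\left[-i\int_0^t(E+\epsilon E')\,dt'\right](\Phi+\epsilon\chi)
\]
satisfies $\|(\cH-i\partial_t)\Pi\Xi\|=O(\epsilon^2+\epsilon\eta+\eta^{M-1})$. It differs from a phase times $\Phi_0$ by $O(\epsilon+\eta)$, and $\|(1-\Pi)\Phi_0\|=O(\eta)$. The initial state $|N,0,0\rangle$ is exactly $\Phi_0(0)$. Since the true evolution is unitary, integrating the residual over a time at most $\tau$ gives
\begin{equation}\label{eq:norm}
\|\Psi(t)-e^{i\vartheta(t)}\Phi_0(s)\|\le C\cE
\end{equation}
in the moving basis, for some real phase $\vartheta$.

In this basis $\hat n_i/N=|\varphi_{0i}|^2+O(\eta)$. As $\hat n_i/N$ is also bounded by one, Eqs.~\eqref{eq:follow} and \eqref{eq:norm} imply
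\begin{equation}\label{eq:pop}
\left\|\left(\hat n_i/N-\phi_i^2\right)\Psi(t)\right\|\le C\cE .
\end{equation}
The fraction of particles in the middle well thus obeys Eq.~\eqref{eq:middle} up to $O(\cE)$.

\section{FIDELITY OF THE TRANSPORT}

At $t=\tau$ the vector $\Phi_0$ represents the product state $\psi(\tau)^{\otimes N}$, up to a phase. Equation~\eqref{eq:norm} and $1-f^N\le N(1-f)$ give the main estimate: \emph{for every $(g,\Delta)$ in $\cR$},
\begin{equation}\label{eq:main}
F=f^N+O(\cE),\qquad\sqrt{1-F}\le\sqrt{N(1-f)}+C\cE .
\end{equation}

\subsection{Threshold pulsing time}

Since $1-f=O(\tau^{-2k})$, the fidelity tends to one as $N\to\infty$ whenever
\begin{equation}\label{eq:window}
N^{1/2k}\ll K\tau\ll N^{(M-1)/2},
\end{equation}
where $\ll$ means that the ratio tends to zero. This window is never empty, because $k\ge2$ and $M\ge2$. A ramp with flatter ends lowers the required time to any positive power of $N$, with no tuning of parameters.

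For squared-sinusoidal pulses the exponent $1/4$ is sharp. If $K\tau$ is of order $N^{1/4}$, Eqs.~\eqref{eq:Gamma} and \eqref{eq:main} give
\begin{equation}\label{eq:law}
F=\exp\left[-N\Gamma(\tau)/\tau^4\right]+O(N^{-1/4}).
\end{equation}
If $1\ll K\tau\ll N^{1/4}$, they give $F\to0$ along any sequence of times on which $\Gamma$ stays away from zero. This excludes only the special times at which $\Theta_+(\tau)$ and $\Theta_-(\tau)$ both approach odd multiples of $\pi$.

\subsection{A pulsing time independent of $N$}

The lower limit in Eq.~\eqref{eq:window} comes entirely from the two complex amplitudes $\zeta_\pm(\tau)$. In linear systems such end-point errors can be suppressed by a small added pulse \cite{Ribeiro}. We show that here they can be removed exactly, starting from the squared-sinusoidal pulses.

Let $h_1,\dots,h_4$ be the functions $\cos[\omega_\pm(0)t]$ and $\sin[\omega_\pm(0)t]$, multiplied by a smooth non-negative bump supported in $[0,1/K]$. Add to $K_{12}$ the correction
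\begin{equation}
h(t)=\epsilon^2\sum_{j=1}^4c_jh_j(t-t_0),\qquad\bm c\in\mathbb R^4,
\end{equation}
with a fixed delay $t_0>0$. The four trigonometric functions are linearly independent because $\omega_+(0)\ne\omega_-(0)$, so their Gram matrix with respect to the bump is invertible. Hence the real-linear map
\[
(\mathsf L\bm c)_\pm=i\kappa_\pm e^{\mp i\Theta_\pm(\tau)}\sum_jc_j\int e^{\pm i\omega_\pm(0)t}h_j(t-t_0)\,dt
\]
from $\mathbb R^4$ to $\mathbb C^2$ is invertible. The norm of $\mathsf L^{-1}$ does not depend on $\tau$ or $t_0$, which enter only through phases. On the support of $h$ we have $s=O(\epsilon)$, so Eqs.~\eqref{eq:rhofinal} and \eqref{eq:zetafinal} give
\begin{equation}
\zeta(\tau)=\epsilon^2\left[\mathsf b+\mathsf L\bm c+O(\epsilon)\right],\qquad
\mathsf b_\pm=-\zeta_{2\pm}(0)\left(1+e^{\mp i\Theta_\pm(\tau)}\right),
\end{equation}
uniformly for bounded $\bm c$.

Restrict $\bm c$ to the closed ball of radius $1+\sup_{\tau,t_0}|\mathsf L^{-1}\mathsf b|$. Since $Kp\ge K\epsilon^2t^2$, we can fix $t_0$ so large that $K_{12}$ stays non-negative for every such $\bm c$. For small $\epsilon$ the continuous map $\bm c\mapsto\bm c-\epsilon^{-2}\mathsf L^{-1}\zeta(\tau)$ sends the ball into itself. By Brouwer's theorem it has a fixed point, at which $\zeta(\tau)=0$ and $f=1$.

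Thus, for every $(g,\Delta)$ in $\cR$ and all sufficiently large $\tau$, there is a correction of fixed duration and size $O(\tau^{-2})$, independent of $N$, for which Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:const}
1-F\le\frac{C}{(K\tau)^2}\qquad\text{for all }N\ge(K\tau)^4 .
\end{equation}
Any prescribed fidelity below one is reached by a single pulse sequence for all large $N$. Unlike the protocol of Eq.~\eqref{eq:window}, this one must be calibrated to $g$, $\Delta$ and $\tau$.

\subsection{Large detuning limit}

Now let the parameters lie in $\cS$, with $h=0$. The symmetry of the pulses allows us to bound $F$ without following the dynamics beyond $t=\tau/2$. The Hamiltonian is real and symmetric in the Fock basis, and $\hat H(\tau-t)=R\hat H(t)R$. If $\mathcal U$ is the propagator over the first half of the protocol, the propagator over the second half is therefore $R\,\mathcal U^TR$. In terms of the Fock amplitudes at $t=\tau/2$,
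\begin{equation}
\langle0,0,N|\Psi(\tau)\rangle=\sum_{N_1+N_2+N_3=N}\Psi_{N_1N_2N_3}(\tau/2)\,\Psi_{N_3N_2N_1}(\tau/2).
\end{equation}
Each term contains an amplitude whose first index does not exceed its third. By the Cauchy-Schwarz inequality, $F$ is at most four times the probability that $\hat n_1\le\hat n_3$ at $t=\tau/2$. In $\cS$ we have $\phi_1^2>\phi_3^2$ at that instant, so Eq.~\eqref{eq:pop} and Chebyshev's inequality give
\begin{equation}
F\le C\cE^2\qquad\text{in }\cS .
\end{equation}
For $\Delta>2g>0$, for every ramp, and for pulsing times in the window \eqref{eq:window} with $M$ given by Eq.~\eqref{eq:M}, we have thus proved
\begin{equation}\label{eq:zeroone}
\lim_{N\to\infty}F=\begin{cases}1,&g(2\Delta-g)<K^2,\\0,&g(2\Delta-g)>K^2.\end{cases}
\end{equation}

\subsection{Comparison with earlier criteria}

The first condition in Eq.~\eqref{eq:old} places every Fock state with one particle in the middle well above every Fock state with none. Equation~\eqref{eq:norm} shows why this is unnecessary: the evolution involves only states with a few quasiparticles on top of the moving condensate. Likewise, the scale $\sqrt N$ arises from following an instantaneous eigenstate. The condensate lags behind that state by $\epsilon\zeta_1$, but this lag vanishes at the end of the pulses.

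The successful example of Ref.~\cite{Bradly} has $g=0.03K$ and $\Delta=3K$. At these values Eq.~\eqref{eq:old} allows at most about 400 particles. The point lies in $\cR_+$, and Eq.~\eqref{eq:M} gives $M=10$, so in fact $F\to1$ for $N^{1/4}\ll K\tau\ll N^{9/2}$. The unsuccessful example has $\Delta=0$, which lies outside $\cR$ for every $g>0$. Reference~\cite{Bradly} also expected longer pulses to move the large-detuning boundary outward. By Eq.~\eqref{eq:zeroone}, at large $N$ that boundary stays at $g(2\Delta-g)=K^2$ throughout the window.

Each boundary of $\cR$ has a counterpart in earlier work. The line $\Delta=2g$ is the threshold reported in Ref.~\cite{Dey18}. The condition $g(g-\Delta)<K^2$ places the initial chemical potential between the two dressed levels, as in Ref.~\cite{Rubio}. The other two boundaries are those of the static antisymmetric state \cite{Buonsante}. Section III shows that these four conditions, paired as in Eq.~\eqref{eq:regions}, are necessary and sufficient for the whole passage. The region $\cR_-$ does not contradict the rule $g\Delta\ge0$ of Ref.~\cite{Graefe}, which concerns pulses that both vanish initially. It is available here because $K_{23}$ is already on at $t=0$.

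\section{CONCLUSIONS}

We have determined exactly when a stable dark state carries an interacting condensate across three wells under pulses of constant sum. The allowed set has two components, and the stronger interactions, up to $0.876K$, require a detuning opposite in sign to the interaction. Throughout this set all $N$ bosons are transferred with probability tending to one, at a detuning independent of $N$. The threshold time is of order $N^{1/4}$ for squared-sinusoidal pulses, and a small correction makes it independent of $N$. Beyond the self-trapping boundary the fidelity tends to zero over the same range of times.

The many-body results are asymptotic. We have not evaluated the constants $C$, which need not stay bounded near the edges of $\cR$, and we do not claim that the upper limit in Eq.~\eqref{eq:window} is optimal. Outside $\cR\cup\cS$ we have proved only that no stable passage exists. Simulations indicate that transfer can then still occur, by crossing the unstable interval quickly or by very slow detours through states that are not condensed \cite{Dey18,Dey19,Varma}. A rigorous account of those regimes remains open.

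\end{document}
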